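\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assum}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}

\title{Minimax theory of eigenvalue estimation at all indices\\ for discretely observed functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the covariance operator measure the variation carried by each functional principal component, and they are the divisors in every inverse problem regularized by these components. For noisy and discretely observed curves, their relative error has been controlled only at indices where perturbation expansions apply, and the optimal rate has been unknown. We determine the minimax rate at every index. Suppose that $n$ curves are each measured at $N\ge2$ random times, and that the eigenvalues satisfy the usual polynomial decay and spacing condition with exponent $a$. With $\delta_j=n^{-1/2}(1+j^a/N)$, the minimax relative error for the $j$th eigenvalue is of order $\min(1,\delta_j+j\delta_j^2)$, for all $n$, $N$ and $j$ and with no logarithmic factor. Eigenvalues can therefore be estimated consistently exactly when $j=o(\min\{n,(nN^2)^{1/(2a+1)}\})$, far beyond the indices at which eigenfunctions can be recovered. The rate is attained in polynomial time by the roots of an unbiased estimator of the characteristic polynomial. The analysis uses no perturbation series, needs only fourth moments, and gives an error bound for arbitrary spectra. We also prove asymptotic normality whenever $j\delta_j\to0$, and show that no estimator achieves the same scaling when $j\delta_j\to\infty$.
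\end{abstract}

\section{Introduction}\label{sec:intro}

Functional principal component analysis (FPCA) describes a random curve through the eigenvalues $\lambda_j$ and eigenfunctions $\phi_j$ of its covariance operator. In applications each of the $n$ curves is seen only through $N$ noisy measurements. The standard remedy is to pool products of measurements across subjects, smooth them, and diagonalize the result \citep{yao2005,li2010,zhang2016}. For a fixed index, \citet{hall2006} showed that this gives root-$n$ consistent eigenvalues even when $N$ is bounded.

Fixed indices do not suffice for methods that use FPCA as regularization. In functional linear regression, for example, the number of components grows with $n$ and the estimator divides by each estimated eigenvalue \citep{hall2007}. What matters there is the relative error at a diverging index. This leads to two basic questions. How many eigencomponents can be learned from the data, and how accurately?

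Both questions are usually posed for eigenvalues of order $j^{-a}$ with gaps at least of order $j^{-a-1}$. The answers involve
\begin{equation}\label{eq:delta}
\delta_j=\frac1{\sqrt n}\Big(1+\frac{j^a}{N}\Big),
\end{equation}
the noise level, relative to $\lambda_j$, of a covariance entry between components with indices near $j$. For eigenfunctions, \citet{zhou2025} developed a perturbation theory with diverging indices. Recently \citet{yan2026} obtained minimax rates for eigenfunctions and principal subspaces under growth conditions on the index. Their squared error for $\phi_j$ contains the unavoidable term $j^2\delta_j^2$, which ceases to be small once $j\delta_j\asymp1$; see \citet{wahl2022} for fully observed curves.

Much less is known about eigenvalues. \citet{zhou2025} proved an upper bound and asymptotic normality, with a smoothing bias, for $j=o(n^{1/(2a+4)})$, however large $N$ is. For curves on a common grid, \citet{bourarach2026} gave a lower bound for the relative error that does not increase with the index. In the same design, \citet{holzmann2026} found the minimax absolute error, which says little once $\lambda_j$ falls below $n^{-1/2}$. For fully observed curves, the relative perturbation theory of \citet{jirak2023} gives limit theorems for empirical eigenvalues when the relative rank, here of order $j\log j$, is $o(\sqrt n)$; \citet{wahl2019} studies the higher order terms. Spectrum estimators for large covariance matrices \citep{elkaroui2008,kong2017} target the distribution of all eigenvalues and do not control a prescribed one. To our knowledge, the minimax relative error of $\lambda_j$ as a function of $j$ has not been determined, even for fully observed curves.

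This paper determines it, and makes three contributions. First, we introduce an estimator based on the characteristic polynomial and prove a deviation inequality for it that needs no decay or separation of the eigenvalues. Second, we show that the minimax relative error is of order $\min(1,\delta_j+j\delta_j^2)$ for all $n$, $N$ and $j$. The term $j\delta_j^2$ takes over exactly where eigenfunction estimation breaks down, and it remains small over a polynomially larger range of indices. Third, we establish asymptotic normality, without bias, on the whole range $j\delta_j\to0$. For $a=2$ and bounded $N$, the earlier theory covers $j=o(n^{1/8})$. We obtain normality for $j=o(n^{1/6})$ and consistency for $j=o(n^{1/5})$, and neither exponent can be increased.

Section~\ref{sec:est} describes the model and the estimator. Section~\ref{sec:rate} gives the convergence rates and Section~\ref{sec:clt} the limiting distribution. Section~\ref{sec:conc} discusses the scope of the results. All proofs are in the Appendix.

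We write $A\lesssim B$ if $A\le cB$ for a constant $c$ that depends only on the constants $a$ and $L$ in the assumptions below, and $A\asymp B$ if also $B\lesssim A$. The norm and inner product of $\mathcal L^2[0,1]$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. We put $(n)_k=n(n-1)\cdots(n-k+1)$, with $(n)_0=1$.

\section{Eigenvalue estimation for discretely observed functional data}\label{sec:est}

Let $X_1,\dots,X_n$ be independent copies of a centered, jointly measurable process $X$ on $[0,1]$ with covariance operator $C=\sum_k\lambda_k\phi_k\otimes\phi_k$, where $\lambda_1\ge\lambda_2\ge\cdots$ and the $\phi_k$ are orthonormal. We observe $(t_{il},Y_{il})$ with
\[
Y_{il}=X_i(t_{il})+\varepsilon_{il},\qquad i=1,\dots,n,\quad l=1,\dots,N,\quad N\ge2 .
\]
The times $t_{il}$ are i.i.d.\ uniform on $[0,1]$. The errors are i.i.d.\ with mean zero and unknown variance $\sigma^2$. Curves, times and errors are mutually independent.

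We first explain informally why a new estimator is useful. For a symmetric estimator $C+\Delta$ built from $K$ basis functions, the usual expansion of the error in the $j$th eigenvalue is
\[
\langle\Delta\phi_j,\phi_j\rangle+\sum_{k\ne j}\frac{\langle\Delta\phi_j,\phi_k\rangle^2}{\lambda_j-\lambda_k}+\cdots .
\]
Relative to $\lambda_j$, the first term has order $\delta_j$. The second is a bias. Neighboring eigenvalues contribute up to $j\delta_j^2\log j$ to it, and in sparse designs the high frequencies contribute $K\delta_j^2$. Moreover, the expansion is useful only while the noise $\delta_j$ is below the relative gap $1/j$. We avoid these difficulties by estimating the characteristic polynomial, which has an exactly unbiased estimator.

Fix $K\le n$ and orthonormal functions $e_1,\dots,e_K$. Let $\be(t)=(e_1(t),\dots,e_K(t))^\top$ and let $P_K$ be the projection onto their span. Split the measurements of each subject into two halves of sizes $N_1=\lfloor N/2\rfloor$ and $N_2=N-N_1$, and set
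\[
\ba_i=\frac1{N_1}\sum_{l\le N_1}Y_{il}\be(t_{il}),\qquad
\bb_i=\frac1{N_2}\sum_{l>N_1}Y_{il}\be(t_{il}),\qquad
\hat\Gamma=\frac1n\sum_{i=1}^n\ba_i\bb_i^\top .
\]
The matrix $\hat\Gamma$ is deliberately left asymmetric. Its mean is $\Gamma=(\langle e_k,Ce_l\rangle)_{k,l\le K}$, whose eigenvalues we denote by $\mu_1\ge\dots\ge\mu_K$. Write $\det(zI-\hat\Gamma)=\sum_{k=0}^K\hat c_kz^{K-k}$ and define
\begin{equation}\label{eq:phat}
\hat p(z)=\sum_{k=0}^K\frac{n^k}{(n)_k}\,\hat c_k\,z^{K-k}.
\end{equation}
This polynomial is unbiased for $p(z)=\det(zI-\Gamma)$. Its roots may be complex. We order them, with multiplicity, by decreasing real part, and put
\begin{equation}\label{eq:est}
\hat\lambda_j=\text{the real part of the $j$th root of }\hat p .
\end{equation}
Computing $\hat\lambda_j$ takes one characteristic polynomial and one root finding step, both of degree $K$. Fully observed curves are included as the case $N=\infty$, with $1/N=0$ and $\ba_i=\bb_i=\int X_i\be$.

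Several ingredients have precedents. That asymmetry reduces the bias of eigenvalues was shown by \citet{chen2021} for low rank signals; see also \citet{bao2025}. The factor $n^k/(n)_k$ is the classical correction for Gram determinants \citep{vaart1965}, and it is closely related to the mixed characteristic polynomials of \citet{marcus2015}. \citet{bordenave2022} controlled the spectral radius of a matrix with i.i.d.\ entries through the orthogonality of its minors. We use such orthogonality for dependent entries and combine it with a root counting argument that works inside the spectrum.

\section{Minimax convergence rates of eigenvalue estimates}\label{sec:rate}

We work under the following conditions, in which $a>1$ and $L\ge1$ are constants.

\begin{assum}\label{as:mom}
$\sup_t\E X(t)^4\le L$, $\sigma^2\le L$, and $\var\langle X,AX\rangle\le L\|C^{1/2}AC^{1/2}\|_{\HS}^2$ for every finite rank operator $A$.
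\end{assum}
\begin{assum}\label{as:eig}
$\lambda_k\le Lk^{-a}$ and $\lambda_k-\lambda_{k+1}\ge L^{-1}k^{-a-1}$ for all $k\ge1$.
\end{assum}
\begin{assum}\label{as:smooth}
For all $k\ge1$, every $f\in\operatorname{span}(\phi_1,\dots,\phi_k)$ is absolutely continuous and satisfies $\|f'\|\le Lk\|f\|$.
\end{assum}

The variance bound in Assumption~\ref{as:mom} holds, for instance, when the principal component scores are independent with bounded kurtosis. Assumption~\ref{as:eig} is the condition of \citet{hall2007} and \citet{zhou2025}. Summing the gaps shows that it implies $\lambda_k\asymp k^{-a}$. Assumption~\ref{as:smooth} is a Bernstein inequality, which says that the first $k$ eigenfunctions oscillate at frequencies of order at most $k$. It holds for trigonometric bases, smooth wavelet bases, Brownian motion and the Brownian bridge.

Our first result uses only Assumption~\ref{as:mom}. Define
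\[
H(t)=\frac{1+\log^2t}{t^2}\quad(t>0),\qquad
\beta_{j,K}=\sup\big\{\|f-P_Kf\|^2:\ f\in\operatorname{span}(\phi_1,\dots,\phi_j),\ \|f\|=1\big\}.
\]

\begin{theorem}\label{thm:general}
Under Assumption~\ref{as:mom}, let $j\le K\le n$. Then $(1-\beta_{j,K})\lambda_j\le\mu_j\le\lambda_j$, and for $0<d\le(\mu_j+1/N)/4$,
\begin{equation}\label{eq:general}
\Prob\big(|\hat\lambda_j-\mu_j|>2d\big)\lesssim\frac1{nd^2}\sum_{l=1}^K\Big(\mu_l+\frac1N\Big)^2H\Big(1+\frac{|\mu_l-\mu_j|}{d}\Big).
\end{equation}
\end{theorem}

The term $l=j$ in \eqref{eq:general} is the Chebyshev bound that would hold if the eigenvector were known. Each remaining eigenvalue adds its own variance divided by its squared distance from $\mu_j$, up to a logarithmic weight. Distances below $d$ count as $d$, so ties and clusters are allowed. The relative rank of \citet{jirak2023} sums inverse gaps instead. The passage to squared inverse distances is what removes the factor $\log j$ under polynomial decay.

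\begin{corollary}\label{cor:poly}
Under Assumptions~\ref{as:mom} and~\ref{as:eig} there is $c_0=c_0(a,L)\in(0,1/5]$ with the following property. If $2j\le K\le n$ and $\delta_j+j\delta_j^2+\beta_{2j,K}\le\rho\le c_0$, then
\[
\Prob\big(|\hat\lambda_j-\lambda_j|>3\rho\lambda_j\big)\lesssim\frac{\delta_j+j\delta_j^2}{\rho}+K\delta_j^2\log^2\frac1\rho .
\]
\end{corollary}

The quantity $K\delta_j^2$ does not enter the size of the error. It only has to be small. There is thus a range of admissible $K$, with no balance of bias and variance to be struck inside it.

We now state the main result. Let $\mathcal P(a,L)$ be the set of laws of $(X,\varepsilon)$ that satisfy Assumptions~\ref{as:mom} to~\ref{as:smooth}, and let
\[
r_j=\min\{1,\ \delta_j+j\delta_j^2\}.
\]
From here on, unless stated otherwise, we use the cosine basis $e_1=1$, $e_k(t)=\sqrt2\cos\{(k-1)\pi t\}$.

\begin{theorem}\label{thm:minimax}
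Let $a>1$ and $L\ge L_0(a)$, where $L_0(a)$ is a sufficiently large constant. For all $n\ge1$, $2\le N\le\infty$ and $j\ge1$,
\begin{equation}\label{eq:minimax}
\inf_{\tilde\lambda}\sup_{\mathcal P(a,L)}\E\Big(\frac{\tilde\lambda-\lambda_j}{\lambda_j}\Big)^2\asymp r_j^2,
\end{equation}
where the infimum is over all estimators. More precisely, the following hold.
\begin{itemize}
\item[(a)] If $r_j\le1/4$, the estimator \eqref{eq:est} with $K=\lceil jr_j^{-1/2}\rceil$, truncated to $[0,Lj^{-a}]$, satisfies
\[
\sup_{\mathcal P(a,L)}\Prob\big(|\hat\lambda_j-\lambda_j|>tr_j\lambda_j\big)\lesssim t^{-1/3}\qquad\text{for all }t\ge1 .
\]
The median of such estimators over $13$ disjoint subsamples attains \eqref{eq:minimax}.
\item[(b)] There is $c>0$, depending only on $a$, such that
\[
\inf_{\tilde\lambda}\sup_{\mathcal P(a,L)}\Prob\big(|\tilde\lambda-\lambda_j|\ge cr_j\lambda_j\big)\ge\frac14 .
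\]
This remains true if $X$ is Gaussian and the errors are known to be standard normal.
\end{itemize}
\end{theorem}

The two terms of $r_j$ have different origins. The term $\delta_j$ is the cost of estimating a variance along a known direction. The term $j\delta_j^2$ is the cost of not knowing the direction. When $j\delta_j$ is large, about $j^2\delta_j^2$ eigenvalues may lie within relative distance $j\delta_j^2$ of one another. The data cannot reveal whether a single eigenvalue has moved that far out of such a group. Evaluating $r_j$ gives the complete partition of sampling schemes and indices.

\begin{corollary}\label{cor:phase}
Under the conditions of Theorem~\ref{thm:minimax}, the minimax risk \eqref{eq:minimax} has the following order.
\begin{itemize}
\item[(a)] If $N\ge j^a$, it is $n^{-1}$ for $j\le\sqrt n$, it is $j^2/n^2$ for $\sqrt n\le j\le n$, and it is constant for $j\ge n$.
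\item[(b)] If $N\le j^a$, it is $j^{2a}/(nN^2)$ for $j^{2a+2}\le nN^2$, it is $j^{4a+2}/(nN^2)^2$ for $j^{2a+1}\le nN^2\le j^{2a+2}$, and it is constant for $nN^2\le j^{2a+1}$.
\end{itemize}
In particular, uniformly consistent estimation of $\lambda_j$ in relative error is possible if and only if
\[
j=o\big(\min\{n,\ (nN^2)^{1/(2a+1)}\}\big).
\]
\end{corollary}

By comparison, the eigenfunction error $j^2\delta_j^2$ vanishes only for $j=o(\min\{\sqrt n,(nN^2)^{1/(2a+2)}\})$. Under dense sampling, the number of estimable eigenvalues is the square of the number of estimable eigenfunctions. The transition to the fully observed rate occurs at $N\asymp j^a$, whatever the sample size.

Assumption~\ref{as:smooth} asks for one derivative on spans, whereas \citet{zhou2025} bound two derivatives of each eigenfunction. Neither condition implies the other, but Corollary~\ref{cor:poly} covers both. In their leading case, $\|\phi_k^{(m)}\|_\infty\lesssim k^m$ for $m\le2$, and the Legendre basis gives $\beta_{2j,K}\lesssim j^5K^{-4}$. Take $K=\lfloor\delta_j^{-2}\log^{-3}(1/\delta_j)\rfloor$ and let $\delta_j\to0$. The relative error is then $O_P(r_j)$ whenever $j\lesssim\delta_j^{-3/2}\log^{-3}(1/\delta_j)$, which again extends well past $j\delta_j\asymp1$.

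An unknown bounded mean function costs only a constant factor and needs no smoothness. One pairs the subjects and replaces $\ba_i$ and $\bb_i$ by their differences within pairs, divided by $\sqrt2$. A known design density $f$ that is bounded below is handled by replacing $Y_{il}$ with $Y_{il}/f(t_{il})$. The upper bounds use the sampling model only through Lemma~\ref{lem:var} in the Appendix, whose proof carries over to both cases.

\section{Asymptotic normality of eigenvalue estimates}\label{sec:clt}

In this section $n\to\infty$, and $N$, $j$ and the law in $\mathcal P(a,L)$ may all vary with $n$. Let $w$ be a unit eigenvector of $\Gamma$ for $\mu_j$, and put $\zeta_i=(w^\top\ba_i)(w^\top\bb_i)$ and $V=\var(\zeta_1)$. The average of the $\zeta_i$ is the estimator one would use if $w$ were known. For the limit law we need higher moments and a nondegenerate variance.

\begin{assum}\label{as:clt}
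$\sup_t\E X(t)^8\le L$, $\E\varepsilon^8\le L$ and $\sigma^2\ge1/L$. For all $f\in\mathcal L^2[0,1]$, $\E\langle X,f\rangle^8\le L\langle f,Cf\rangle^4$ and $\var(\langle X,f\rangle^2)\ge L^{-1}\langle f,Cf\rangle^2$.
\end{assum}

\begin{theorem}\label{thm:clt}
Under Assumptions~\ref{as:mom} to~\ref{as:smooth}, suppose that $j\delta_j\to0$ and take $K=\lceil j\delta_j^{-3/4}\rceil$. Then
\begin{equation}\label{eq:linear}
\hat\lambda_j-\lambda_j=\frac1n\sum_{i=1}^n(\zeta_i-\E\zeta_i)+o_P(\delta_j\lambda_j).
\end{equation}
If Assumption~\ref{as:clt} also holds, then $V/n\asymp\delta_j^2\lambda_j^2$ and
\[
\sqrt{n/V}\,(\hat\lambda_j-\lambda_j)\stackrel d\longrightarrow\mathcal N(0,1).
\]
\end{theorem}

The admissible range is $j=o(\min\{\sqrt n,(nN^2)^{1/(2a+2)}\})$. It contains the range $j=o(n^{1/(2a+4)})$ of \citet{zhou2025} and, unlike the latter, it grows with $N$. It is also essentially the largest possible. If $\delta_j\to0$ and $j\delta_j\to\infty$, then $r_j/\delta_j\to\infty$, so by Theorem~\ref{thm:minimax}(b) no estimator has error $O_P(\delta_j\lambda_j)$ uniformly over the class.

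Confidence intervals require no estimate of $V$. If the subjects are divided into a fixed number, at least two, of equally large batches, the batch estimates are i.i.d.\ and asymptotically normal with center $\lambda_j$. The Student $t$ interval computed from them has asymptotically exact coverage.

\section{Conclusion and discussion}\label{sec:conc}

We have found the minimax relative error of every eigenvalue, for sampling schemes ranging from two measurements per curve to full observation. The point at which eigenfunctions become unrecoverable is an elbow in this rate and not a limit of estimability. The method replaces the perturbation series by a finite orthogonal expansion of a determinant, which is why fourth moments suffice and no eigengap enters Theorem~\ref{thm:general}.

The results have limits. The design density is taken to be known, and the choice of $K$ uses $a$. The variance condition in Assumption~\ref{as:mom} is stronger than a kurtosis bound on each score separately. Finally, the lower bound uses a spectrum with a wide gap above $\lambda_j$, as Assumption~\ref{as:eig} permits. We have not determined the rate for the smaller class in which all gaps are also bounded above by a multiple of $k^{-a-1}$.

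\appendix
\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:general}}

The nonzero eigenvalues of $\Gamma$ are those of $C^{1/2}P_KC^{1/2}\preceq C$, so $\mu_j\le\lambda_j$. For $g\in\operatorname{span}(\phi_1,\dots,\phi_j)$, the function $C^{1/2}g$ lies in the same span, and hence
\[
\|P_KC^{1/2}g\|^2\ge(1-\beta_{j,K})\|C^{1/2}g\|^2\ge(1-\beta_{j,K})\lambda_j\|g\|^2 .
\]
The Courant--Fischer formula gives $\mu_j\ge(1-\beta_{j,K})\lambda_j$.

The polynomial $\hat p$ is unchanged by an orthogonal transformation of $\be$. We may therefore assume that $\Gamma=\operatorname{diag}(\mu_1,\dots,\mu_K)$. Put $Z_i=\ba_i\bb_i^\top$, $\Delta_i=Z_i-\Gamma$ and $s_l=\mu_l+1/N$. We will use that $H$ is decreasing, that $H(t)\ge t^{-2}$, and that $H(st)\le2H(s)H(t)$. The proof of \eqref{eq:general} has three steps.

\medskip\noindent\textbf{Step 1: orthogonal expansion of $\hat p$.}

\begin{lemma}\label{lem:var}
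There is $\kappa=\kappa(L)$ such that $\var(\ba_1^\top A\bb_1)\le\kappa\sum_{l,m}A_{lm}^2s_ls_m$ for every real $K\times K$ matrix $A$.
\end{lemma}

\begin{proof}
Let $\bx=\int X_1\be$, and write $\ba_1=\bx+\alpha$ and $\bb_1=\bx+\alpha'$. Given $X_1$, the vectors $\alpha$ and $\alpha'$ are independent and centered. Let $\varpi(t)=X_1(t)^2+\sigma^2$, so that $\E\varpi(t)^2\lesssim1$. Since $N_1,N_2\ge N/3$, every vector $w$ satisfies
\[
\E\{(w^\top\alpha)^2\mid X_1\}\le\frac3N\int\varpi(t)\{w^\top\be(t)\}^2\diff t,
\]
and the same holds for $\alpha'$. The four terms of
\[
\ba_1^\top A\bb_1=\bx^\top A\bx+\alpha^\top A\bx+\bx^\top A\alpha'+\alpha^\top A\alpha'
\]
are uncorrelated. By Assumption~\ref{as:mom}, the first has variance at most $L\sum A_{lm}^2\mu_l\mu_m$. Applied to a rank one operator, the same assumption gives $\E(w^\top\bx)^4\le(L+1)(w^\top\Gamma w)^2$. By the Cauchy--Schwarz inequality,
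\[
\E(\alpha^\top A\bx)^2\le\frac3N\int\E\big[\varpi(t)\{\be(t)^\top A\bx\}^2\big]\diff t
\lesssim\frac1N\int\be(t)^\top A\Gamma A^\top\be(t)\diff t=\frac1N\sum A_{lm}^2\mu_m .
\]
The third term is symmetric to this one. Finally,
\[
\E(\alpha^\top A\alpha')^2\le\frac9{N^2}\iint\E\{\varpi(s)\varpi(t)\}\{\be(s)^\top A\be(t)\}^2\diff s\,\diff t\lesssim\frac1{N^2}\sum A_{lm}^2 .
\]
Adding the four bounds proves the lemma.
\end{proof}

For $I=\{l_1<\dots<l_k\}\subset\{1,\dots,K\}$, let $D_I(A_1,\dots,A_k)$ be the determinant of the $k\times k$ matrix whose $s$th row is row $l_s$ of $A_s$, restricted to the columns in $I$. Define $U_\emptyset=1$ and
\[
U_I=\frac1{(n)_k}\sum_{i_1,\dots,i_k\text{ distinct}}D_I(\Delta_{i_1},\dots,\Delta_{i_k}),\qquad v_l=\frac{\mathrm e\kappa s_l^2}{n}.
\]

\begin{lemma}\label{lem:orth}
We have
\begin{equation}\label{eq:expand}
\hat p(z)=\sum_I(-1)^{|I|}U_I\prod_{l\notin I}(z-\mu_l).
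\end{equation}
For $I\ne\emptyset$ we have $\E U_I=0$, and for all complex numbers $c_I$,
\begin{equation}\label{eq:orth}
\E\Big|\sum_{I\ne\emptyset}c_IU_I\Big|^2\le\sum_{I\ne\emptyset}|I|!\,|c_I|^2\prod_{l\in I}v_l .
\end{equation}
\end{lemma}

\begin{proof}
Consider the average, over distinct $i_1,\dots,i_K$, of the determinant whose $l$th row is row $l$ of $zI-Z_{i_l}$. Writing $zI-Z_i=(zI-\Gamma)-\Delta_i$ and expanding by rows gives the right side of \eqref{eq:expand}. Expanding in powers of $z$ instead, the coefficient of $z^{K-k}$ is
\[
\frac{(-1)^k}{(n)_k}\sum_{|I|=k}\ \sum_{i_1,\dots,i_k\text{ distinct}}D_I(Z_{i_1},\dots,Z_{i_k}).
\]
Each $Z_i$ has rank at most one, so tuples with a repeated index contribute zero and may be added to the sum. By multilinearity the coefficient equals $n^k\hat c_k/(n)_k$. This proves \eqref{eq:expand}.

Let $T_k$ be the symmetrization of the multilinear form $\sum_{|I|=k}c_ID_I$. Then
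\[
\sum_{|I|=k}c_IU_I=\binom nk^{-1}\sum_{i_1<\dots<i_k}T_k(\Delta_{i_1},\dots,\Delta_{i_k}).
\]
The $\Delta_i$ are independent and centered. Hence these summands are centered, and they are orthogonal for different sets of subjects, including sets of different sizes.

Let $G_1,\dots,G_k$ be independent matrices, independent of the data, with independent entries $(G_s)_{lm}\sim\mathcal N(0,\kappa s_ls_m)$. Lemma~\ref{lem:var}, applied to real and imaginary parts, gives $\E|\ell(\Delta_1)|^2\le\E|\ell(G_1)|^2$ for every complex linear functional $\ell$. Replacing one argument at a time, conditionally on the others, we obtain
\[
\E|T_k(\Delta_1,\dots,\Delta_k)|^2\le\E|T_k(G_1,\dots,G_k)|^2=\kappa^k\sum_{|I|=k}|c_I|^2\prod_{l\in I}s_l^2 .
\]
For the equality, note that each $I$ contributes $(k!)^2$ monomials with coefficients $\pm c_I/k!$. Each monomial takes one entry from every $G_s$ and has second moment $\kappa^k\prod_{l\in I}s_l^2$. All these monomials are distinct, hence orthogonal. Since $\binom nk^{-1}\le k!(\mathrm e/n)^k$ for $k\le n$, \eqref{eq:orth} follows.
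\end{proof}

Two consequences will be used. Both rest on $k!\sum_{|I|=k}\prod_{l\in I}x_l\le(\sum_lx_l)^k$ for $x_l\ge0$. First, if positive numbers $d_l\ge|z-\mu_l|$ satisfy $q=\sum_lv_l/d_l^2\le1/2$, then
\begin{equation}\label{eq:value}
\E|\hat p(z)-p(z)|^2\le\sum_{k\ge1}q^k\prod_ld_l^2\le2q\prod_ld_l^2 .
\end{equation}
Second, let $F=\hat p/p=\sum_I(-1)^{|I|}U_I\prod_{l\in I}(z-\mu_l)^{-1}$. Differentiation multiplies the term $I$ by $-\sum_{l\in I}(z-\mu_l)^{-1}$, whose squared modulus is at most $|I|\sum_{l\in I}|z-\mu_l|^{-2}$. So if $q=\sum_lv_l/|z-\mu_l|^2\le1/2$, then
\begin{equation}\label{eq:deriv}
\E|F'(z)|^2\le\sum_{k\ge1}k^2q^{k-1}\sum_l\frac{v_l}{|z-\mu_l|^4}\lesssim\sum_l\frac{v_l}{|z-\mu_l|^4}.
\end{equation}

\medskip\noindent\textbf{Step 2: counting roots to the right of a line.}
Let $\nu(x)$ and $\hat\nu(x)$ be the numbers of roots of $p$ and $\hat p$ with real part larger than $x$. Call $x\in\mathbb R$ \emph{regular} if, almost surely, neither polynomial has a root with real part $x$. All but countably many $x$ are regular.

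\begin{lemma}\label{lem:count}
Let $x$ be regular, let $y,d>0$, and put $z_0=x+\ii y$ and
\[
m=\#\{l:|\mu_l-x|\le4y\},\qquad R=\frac1{d^2}\sum_lv_lH\Big(\frac{|z_0-\mu_l|}d\Big).
\]
Then $\Prob\{|\hat\nu(x)-\nu(x)|>7m\}\lesssim R$.
\end{lemma}

\begin{proof}
We may assume $R\le1/32$. Note that $\sum_lv_l/|z_0-\mu_l|^2\le R$. Both polynomials are real and monic of degree $K$. Follow the argument of $F$ continuously down the vertical line from $x+\ii\infty$, where it is zero, to $x$. Pairing conjugate roots shows that its final value is $\pi\{\hat\nu(x)-\nu(x)\}$. We treat the parts of the line above and below $z_0$ separately.

\emph{Above $z_0$.} Let $\Lambda(t)=1+\log^2t$, so that $\int_0^\infty\{\eta\Lambda(\eta/d)\}^{-1}\diff\eta=\pi$. For $\eta\ge y$ we have $|x+\ii\eta-\mu_l|^2\ge(|z_0-\mu_l|^2+\eta^2)/2$. The Cauchy--Schwarz inequality and \eqref{eq:deriv} give
\begin{align*}
\E\sup_{\eta\ge y}|F(x+\ii\eta)-1|^2
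&\le\pi\int_y^\infty\eta\Lambda(\eta/d)\,\E|F'(x+\ii\eta)|^2\diff\eta\\
&\lesssim\sum_lv_l\int_0^\infty\frac{\eta\Lambda(\eta/d)}{(|z_0-\mu_l|^2+\eta^2)^2}\diff\eta\lesssim R .
\end{align*}
The last step substitutes $\eta=|z_0-\mu_l|s$ and uses $\Lambda(st)\le2\Lambda(s)\Lambda(t)$. Outside an event of probability $\lesssim R$, the supremum of $|F-1|$ is thus at most $1/2$. In that case $|F(z_0)|\ge1/2$, and the continuous argument at $z_0$ is at most $\pi/6$ in absolute value.

\emph{Below $z_0$.} Factor $p=p_1p_2$, where $p_1$ is monic and has the $m$ roots within $4y$ of $x$. The function $g=\hat p/p_2$ is analytic on the disc $|z-z_0|\le3y$. On the boundary circle, apply \eqref{eq:value} with $d_l=8y$ for the roots of $p_1$ and $d_l=|z-\mu_l|$ for the others. In both cases $d_l\ge|z_0-\mu_l|/4$, so $q\le16R$ and
\[
\E|g(z)-p_1(z)|^2\le32R(8y)^{2m}.
\]
By Cauchy's formula and Markov's inequality, outside an event of probability $\lesssim R$,
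\begin{equation}\label{eq:disc}
\sup_{|z-z_0|\le2y}|g(z)-p_1(z)|\le\tfrac12(8y)^m .
\end{equation}
Suppose that neither exceptional event occurs. If $m=0$, then $g=F$ and \eqref{eq:disc} gives $|F-1|\le1/2$ on the segment from $z_0$ to $x$. Hence $\hat\nu(x)=\nu(x)$.

If $m\ge1$, we use Backlund's argument \citep[Section 9.4]{titchmarsh1986}. On the disc in \eqref{eq:disc} we have $|g|\le\frac32(8y)^m$, while $|g(z_0)|=|F(z_0)p_1(z_0)|\ge y^m/2$. Choose $\vartheta$ with $\mathrm e^{-\ii\vartheta}g(z_0)>0$ and set
\[
\tilde g(\eta)=\tfrac12\Big\{\mathrm e^{-\ii\vartheta}g(x+\ii\eta)+\overline{\mathrm e^{-\ii\vartheta}g(x+\ii\bar\eta)}\Big\}.
\]
This function is analytic and bounded by $\frac32(8y)^m$ on $|\eta-y|\le2y$, and $\tilde g(y)\ge y^m/2$. By Jensen's formula it has at most $\log_2(3\cdot8^m)\le5m$ zeros in $[0,y]$. For real $\eta$ it equals $\operatorname{Re}\{\mathrm e^{-\ii\vartheta}g(x+\ii\eta)\}$, so the argument of $g$ changes by at most $\pi$ on each interval free of these zeros. The argument of $g$ therefore changes by at most $6m\pi$ along the segment, and that of $p_1$ by at most $m\pi/2$. As $F=g/p_1$, we get $|\hat\nu(x)-\nu(x)|\le6m+m/2+1/6\le7m$.
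\end{proof}

\noindent\textbf{Step 3: choice of the line.}
Put
\[
Q(d)=\frac1{d^2}\sum_lv_lH\Big(1+\frac{|\mu_l-\mu_j|}{d}\Big),
\]
which is a constant multiple of the right side of \eqref{eq:general}. We look for a deterministic line on which the counting error of Lemma~\ref{lem:count} is smaller than the number of eigenvalues between the line and $\mu_j$. For $k\ge0$ let
\[
u_k=\mu_j-d-2^{-k}d,\qquad M_k=\#\{l\ge j:\mu_l>u_k\}\ge1 .
\]
Let $k$ be the first index with $M_{k+1}\ge M_k/8$. It exists because all $M_k\ge1$, and $M_i\le8^{-i}M_0$ for $i\le k$. Divide the middle half of $(u_k,u_{k+1})$ into $100$ open intervals of length $10y$, where $y=2^{-k}d/4000$. One of them contains at most $M_k/100$ eigenvalues. Choose a regular $x$ at distance less than $y$ from its center. Then
\[
7m\le\frac{7M_k}{100}<M_{k+1},\qquad\nu(x)\ge j-1+M_{k+1}.
\]
By Lemma~\ref{lem:count}, $\hat\nu(x)\ge j$ outside an event of probability $\lesssim R$. When $\hat\nu(x)\ge j$, we have $\hat\lambda_j>x>\mu_j-2d$.

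It remains to show that $R\lesssim Q(d)$. We have $u_0+d/8\le x\le\mu_j-d$. So if $l<j$ or $\mu_l\le u_0$, then $|x-\mu_l|\ge(d+|\mu_l-\mu_j|)/24$, and these indices contribute $\lesssim Q(d)$ to $R$. The other $M_0$ indices have $|\mu_l-\mu_j|<2d\le s_j/2$, so $v_l\asymp v_j$. Among them, for each $i<k$, at most $M_i$ have $\mu_l\in(u_i,u_{i+1}]$, and these satisfy $|z_0-\mu_l|\ge2^{-i-4}d$. The remaining $M_k$ satisfy $|z_0-\mu_l|\ge y$. Together they contribute
\[
\lesssim\frac{v_jM_0}{d^2}\sum_{i\ge0}8^{-i}4^i(1+i^2)\lesssim\frac{v_jM_0}{d^2}\lesssim Q(d).
\]
Thus $\Prob(\hat\lambda_j<\mu_j-2d)\lesssim Q(d)$.

For the other tail, reflect the construction about $\mu_j$, with $u_k=\mu_j+d+2^{-k}d$ and $M_k=\#\{l\le j:\mu_l<u_k\}$. This yields a regular $x<\mu_j+2d$ with $\nu(x)\le j-M_{k+1}$, $7m<M_{k+1}$ and $R\lesssim Q(d)$. Hence $\hat\nu(x)\le j-1$, and so $\hat\lambda_j\le x$, outside an event of probability $\lesssim Q(d)$. \qed

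\subsection*{Proof of Corollary~\ref{cor:poly}}

Write $\delta=\delta_j$ and take $d=\rho\lambda_j$, which is admissible in Theorem~\ref{thm:general} because $\rho\le1/5$. That theorem gives $|\mu_l-\lambda_l|\le\rho\lambda_l$ for $l\le2j$, so it suffices to bound $Q(d)$. We have $v_l\lesssim\delta^2\lambda_l^2$ for $l\le2j$ and $v_l\lesssim\delta^2\lambda_j^2$ for $l>2j$. Summing gaps in Assumption~\ref{as:eig} gives $\lambda_l-\lambda_{2l}\gtrsim\lambda_l$ for all $l$, and $|\lambda_l-\lambda_j|\gtrsim\lambda_j|l-j|/j$ for $j/2\le l\le2j$. Take $c_0$ small and split the sum into three ranges.

For $j/2\le l\le2j$ we have $d+|\mu_l-\mu_j|\gtrsim d+|\lambda_l-\lambda_j|$. These indices contribute
\begin{equation}\label{eq:middle}
\lesssim\frac{\delta^2}{\rho^2}\sum_{j/2\le l\le2j}H\Big(1+\frac{|l-j|}{j\rho}\Big)\lesssim\frac{\delta^2}{\rho^2}(1+j\rho)\le\frac{\delta+j\delta^2}{\rho}.
\end{equation}
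For $l<j/2$ we have $\mu_l-\mu_j\ge\lambda_l-\lambda_{2l}-\rho\lambda_l\gtrsim\lambda_l$. These indices contribute
\[
\lesssim\delta^2\sum_{l<j/2}\{\log^2(j/l)+\log^2(1/\rho)\}\lesssim j\delta^2\log^2(1/\rho).
\]
For $l>2j$ we have $\mu_j-\mu_l\ge\lambda_j-\lambda_{2j}-\rho\lambda_j\gtrsim\lambda_j$, and the contribution is $\lesssim K\delta^2\log^2(1/\rho)$. Since $j\le K$, the corollary follows. \qed

\subsection*{Proof of Theorem~\ref{thm:minimax}}

Write $\delta=\delta_j$ and $r=r_j$.

\medskip\noindent\textbf{Step 1: upper bound.}
For the cosine basis, $\|f-P_Kf\|\le\|f'\|/(\pi K)$. Assumption~\ref{as:smooth} therefore gives $\beta_{2j,K}\lesssim j^2/K^2\le r$. When $r\le1/4$ we also have $K\ge2j$ and $K\delta^2\le2\sqrt r\le1$, so that $K\le\delta^{-2}\le n$. Apply Corollary~\ref{cor:poly} with $\rho=tr/3$, where $t$ exceeds a large constant and $\rho\le c_0$. The probability in (a) is then
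\[
\lesssim t^{-1}+\sqrt r\log^2(1/r)\lesssim t^{-1}+r^{1/3}\lesssim t^{-1/3}.
\]
For bounded $t$ the claim is trivial. The truncated estimator has bounded relative error, so the probability vanishes once $tr$ exceeds a constant. Monotonicity in $t$ covers the values in between.

The median over $13$ subsamples of size $\lfloor n/13\rfloor$ errs by more than $tr\lambda_j$ only if at least seven of the estimates do. This has probability $\lesssim t^{-7/3}$, and integration gives the upper bound in \eqref{eq:minimax}. If $n<13$, or if the value of $r_j$ for the subsamples exceeds $1/4$, then $r\gtrsim1$ and any estimator with values in $[0,Lj^{-a}]$ suffices.

\medskip\noindent\textbf{Step 2: hypotheses for the lower bound.}
We use the second moment method for spiked covariance models \citep{onatski2013,perry2018}. Two new issues arise. The eigenvalues must remain separated, and the spike must leave the variance function $C(t,t)$ unchanged, since otherwise the squares $Y_{il}^2$ could expose it. Constants in the remaining steps depend only on $a$.

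Let $X$ be Gaussian and $\varepsilon\sim\mathcal N(0,1)$. Fix a smooth function $\psi$ with compact support in $(0,1)$ and $\|\psi\|=1$. For an integer $1\le M\le\max(1,j/4)$, define
\[
\chi_k(t)=2\sin(2\pi kt)\mathbf 1_{\{t\le1/2\}},\qquad
\psi_m(t)=\sqrt{2M}\,\psi\{2M(t-\tfrac12)-m+1\},\quad m=1,\dots,M .
\]
These functions are orthonormal, and the $\psi_m$ have disjoint supports in $(1/2,1)$. With $s=j^{-a-1}/2$ and $\omega_m=j^{-a}-(m-1)s\ge\frac78j^{-a}$, let
\[
C_0=\sum_{k<j}4k^{-a}\chi_k\otimes\chi_k+\sum_{m=1}^M\omega_m\psi_m\otimes\psi_m+\sum_{k\ge j+M}\tfrac12k^{-a}\chi_k\otimes\chi_k .
\]
Let $\Pi=\sum_m\psi_m\otimes\psi_m$. We will add to $C_0$ positive operators of norm at most $j^{-a}/2$ that act on the range of $\Pi$. The $M$ eigenvalues belonging to this range then lie in $[\frac78j^{-a},\frac32j^{-a}]$ and occupy positions $j,\dots,j+M-1$.

Every such law belongs to $\mathcal P(a,L)$ for $L\ge L_0(a)$, provided these $M$ eigenvalues have gaps at least $s$. Indeed, Assumption~\ref{as:eig} is then immediate. Assumption~\ref{as:mom} holds because $X$ is Gaussian and $C(t,t)\lesssim1+Mj^{-a}\lesssim1$. Assumption~\ref{as:smooth} holds because the derivatives of the $\chi_k$ and $\psi_m$ are mutually orthogonal, with $\|\chi_k'\|=2\pi k$ and $\|\psi_m'\|\lesssim M\le j$.

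Put $J=\min(N,j^a)$ and note that
\begin{equation}\label{eq:J}
nJ^2j^{-2a}\delta^2\le4 .
\end{equation}
For one subject with design $t_1,\dots,t_N$, let $S_m=\sum_l\psi_m(t_l)^2$. When $N=\infty$, read the formulas below in the limit $S_m\to\infty$.

First take $M=1$ and compare $C_0$ with $C_0+\theta\psi_1\otimes\psi_1$, where $\theta=c_1j^{-a}\min(1,\delta)$ and $c_1$ is small. Given the design, the two laws of a subject's data differ only in the variance of one Gaussian coordinate, by the factor $1+\theta S_1/(1+j^{-a}S_1)$. Since $S_1\lesssim N$, the Kullback--Leibler divergence for the whole sample is $\lesssim n\theta^2J^2\le4c_1^2$. Le Cam's method \citep[Chapter 2]{tsybakov2009} proves (b) with $\min(1,\delta)$ in place of $r$.

Now let $M=\lfloor\epsilon\min(j^2\delta^2,j)\rfloor$, where $\epsilon\le1/4$ is a small constant chosen below. If $M<2$, then $j\delta\lesssim1$ or $j\lesssim1$. In either case $r\lesssim\min(1,\delta)$ and we are done. So assume $M\ge2$, and set $\theta=4Ms\le j^{-a}/2$. For $u\in\{-1,1\}^M$ define
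\[
f_u=\frac1{\sqrt M}\sum_mu_m\psi_m,\qquad C_u=C_0+\theta f_u\otimes f_u,\qquad\bar C=C_0+\frac\theta M\Pi .
\]
Under $\bar C$ the gaps in question equal $s$, and $\lambda_j=j^{-a}+4s$. Under $C_u$ the $M$ eigenvalues are $j^{-a}+sx_k$, where $x_0>\dots>x_{M-1}$ solve the secular equation
\[
\Phi(x):=\sum_{m=0}^{M-1}\frac1{x+m}=\frac14 .
\]
Thus $x_k\in(-k,-k+1)$ for $k\ge1$. The Rayleigh quotient at $f_u$ gives $x_0\ge4M-(M-1)/2$, so $x_0-x_1>1$. For $1\le k\le M-2$,
\[
\Phi(x_k-1)-\Phi(x_k)=\frac1{x_k-1}-\frac1{x_k+M-1}<0 .
\]
As $\Phi$ decreases between its poles, $x_{k+1}<x_k-1$. All these laws therefore belong to $\mathcal P(a,L)$. Moreover,
\begin{equation}\label{eq:sep}
\lambda_j(C_u)-\lambda_j(\bar C)\ge Ms\gtrsim j^{-a}\min(j\delta^2,1).
\end{equation}

\medskip\noindent\textbf{Step 3: the hypotheses cannot be distinguished.}
Let $\omega=\omega_M$. The operator $C_0-\omega\Pi$ is positive and does not depend on the hypothesis. The data can thus be generated from the experiment with covariances $\omega\Pi+\theta f_u\otimes f_u$ and $(\omega+\theta/M)\Pi$, by adding an independent Gaussian process at the design points. This cannot increase total variation, so we work in the reduced experiment.

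Condition on the design of one subject. The vectors $(\psi_m(t_l))_{l\le N}$ have disjoint supports, and the component of the data orthogonal to them is pure noise. Project onto these vectors and standardize under the null. The null law becomes $\mathcal N(0,I_M)$ and the alternative becomes $\mathcal N(0,I_M+A_u)$, where
\[
A_u=b_ub_u^\top-D,\quad b_u=(u_mb_m)_{m\le M},\quad D=\operatorname{diag}(b_m^2),\quad b_m^2=\frac{\theta S_m/M}{1+(\omega+\theta/M)S_m}.
\]
A coordinate with $S_m=0$ is filled with independent noise. We have $b_m^2\le(\theta/M)\min(S_m,1/\omega)$, and therefore
\[
\sum_mb_m^2\le\tau:=\theta\min(1/\omega,\,2N\|\psi\|_\infty^2),\qquad
\gamma:=\sum_mb_m^4\le\frac1M .
\]
Here $\tau\le3\epsilon$ and $\tau\lesssim\theta J$.

For two sign vectors $u,u'$, let $B=A_uA_{u'}$ and $\alpha=\sum_mu_mu_m'b_m^2$. A Gaussian integral shows that the null expectation of the product of the two likelihood ratios is $\det(I-B)^{-1/2}$. Expanding,
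\[
B=\alpha b_ub_{u'}^\top-b_ub_u^\top D-Db_{u'}b_{u'}^\top+D^2,
\]
so $\tr B=\alpha^2-\gamma$ and $\|B\|_{\HS}\le\tau(|\alpha|+3\sqrt\gamma)$. Also $\alpha^2\le\tau^2$ and $\gamma\le\tau^2$. Use the series for $\log\det(I-B)$ and $|\tr B^k|\le\|B\|_{\HS}^k$ for $k\ge2$. For small $\epsilon$ this gives, with an absolute constant $c_2$,
\[
\det(I-B)^{-1/2}\le1+\tfrac12(\alpha^2-\gamma)+c_2\tau^2(\alpha^2+\gamma)
=1+(\tfrac12+c_2\tau^2)(\alpha^2-\gamma)+2c_2\tau^2\gamma .
\]

We now average over the design. The $S_m$ are exchangeable, and $\E S_1S_2=N(N-1)$ because the supports are disjoint. Hence $\E b_1^2b_2^2\lesssim\theta^2J^2/M^2$. With $T=\sum_mu_mu_m'$,
\[
\E(\alpha^2-\gamma)=(T^2-M)\,\E b_1^2b_2^2\le T^2\,\E b_1^2b_2^2 .
\]
It follows that
\[
\E\det(I-B)^{-1/2}\le1+c_3\frac{\theta^2J^2}M\Big(\frac{T^2}M+1\Big).
\]
By \eqref{eq:J}, $n\theta^2J^2/M=4nJ^2j^{-2a}M/j^2\le16\epsilon$. Take $u$ and $u'$ independent and uniform, so that $T$ is a sum of $M$ independent signs. The $\chi^2$ divergence of the mixture of alternatives from the null, for all $n$ subjects, satisfies
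\[
1+\chi^2\le\E_{u,u'}\exp\{16c_3\epsilon(T^2/M+1)\}\le\mathrm e^{16c_3\epsilon}(1-32c_3\epsilon)^{-1/2}\le2
\]
for small $\epsilon$. The total variation distance is then at most $1/2$. By \eqref{eq:sep} and Le Cam's method, (b) holds with $\min(1,j\delta^2)$ in place of $r$. Together with the two point bound this proves (b), and hence the lower bound in \eqref{eq:minimax}. \qed

\subsection*{Proof of Theorem~\ref{thm:clt}}

Write $\delta=\delta_j$. For large $n$ we have $2j\le K\le n$. Also $\beta_{2j,K}\lesssim\delta^{3/2}$ and $K\delta^2\log^2\delta\to0$. In particular $\mu_j-\lambda_j=o(\delta\lambda_j)$, and $\min_{l\ne j}|\mu_l-\mu_j|\gtrsim\lambda_j/j$.

\medskip\noindent\textbf{Step 1: linearization.}
Fix a large $t$, and let $\rho=t\delta$ and $d=\rho\lambda_j$. The term $l=j$ of $Q(d)$ is $\lesssim t^{-2}$. The other terms sum to $o(1)$. This follows from the three bounds in the proof of Corollary~\ref{cor:poly}, because $j\rho\to0$ and the first sum in \eqref{eq:middle}, without $l=j$, is $\lesssim H\{1/(j\rho)\}\to0$.

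Apply Lemma~\ref{lem:count} with $y=d/10$ at regular points $x_-\in(\mu_j-d,\mu_j-d/2)$ and $x_+\in(\mu_j+d/2,\mu_j+d)$. For large $n$ we have $m=0$ and $R\lesssim Q(d)$ at both points. So, outside an event of probability $\lesssim t^{-2}+o(1)$, we have $\hat\nu(x_-)=j$ and $\hat\nu(x_+)=j-1$. Exactly one root then has real part in $(x_-,x_+)$. It is real, since nonreal roots come in conjugate pairs, and it equals $\hat\lambda_j$.

By \eqref{eq:expand},
\[
\frac{\hat p(z)}{\prod_{l\ne j}(z-\mu_l)}=z-\mu_j-U_{\{j\}}+W(z),\qquad
W(z)=(z-\mu_j)\sum_{I\ne\emptyset,\{j\}}\frac{(-1)^{|I|}U_I}{\prod_{l\in I}(z-\mu_l)} .
\]
The function $W$ is analytic on $|z-\mu_j|\le2d$. On the boundary circle put $q_j=v_j/(4d^2)\le1/4$ and $q=\sum_lv_l/|z-\mu_l|^2$. Then $q=q_j+o(1)$ uniformly, and \eqref{eq:orth} gives
\[
\E|W(z)|^2\le4d^2\sum_{k\ge1}(q^k-q_j^k)=o(d^2).
\]
By Cauchy's formula, $\sup_{|z-\mu_j|\le d}|W(z)|=o_P(d)$. Evaluating at the root, we find $\hat\lambda_j-\mu_j=U_{\{j\}}+o_P(\delta\lambda_j)$ outside the exceptional event. Since $U_{\{j\}}=n^{-1}\sum_i(\zeta_i-\E\zeta_i)$ and $t$ is arbitrary, \eqref{eq:linear} follows.

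\medskip\noindent\textbf{Step 2: Lyapunov's condition.}
Identify $w$ with the function $w^\top\be$, and let $f=Cw$, so that $P_Kf=\mu_jw$. Split the expansion of $f$ in the $\phi_k$ into the block $k\le j$ and the blocks $2^mj<k\le2^{m+1}j$ for $m\ge0$. Assumption~\ref{as:smooth} and $a>1$ give
\[
\|f'\|\le Lj\|f\|+\sum_{m\ge0}L2^{m+1}j\lambda_{2^mj}\lesssim j(\|f\|+\lambda_j).
\]
Also $\|f\|\le\mu_j+\|f'\|/(\pi K)$ and $K/j\to\infty$. Hence $\|f'\|\lesssim j\lambda_j$. The cosine projection does not increase the norm of the derivative, so $\|w'\|\lesssim j$. It follows that $\int w^4\le\|w\|_\infty^2\le1+2\|w'\|\lesssim j$.

Let $\xi=\langle X_1,w\rangle$, so that $\E\xi^2=\mu_j$. The decomposition in the proof of Lemma~\ref{lem:var} gives $V\ge\var(\xi^2)+\sigma^4/(N_1N_2)$. Together with that lemma and Assumption~\ref{as:clt}, this yields $V\asymp(\lambda_j+1/N)^2\asymp n\delta^2\lambda_j^2$. Given $X_1$, the two factors of $\zeta_1$ are independent averages with mean $\xi$. Their conditional fourth moments are
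\[
\lesssim\xi^4+N^{-2}\int\{X_1(t)^4+1\}w(t)^4\diff t .
\]
By Minkowski's inequality and Assumption~\ref{as:clt},
\[
\E\zeta_1^4\lesssim\lambda_j^4+N^{-4}\Big(\int w^4\Big)^2\lesssim j^2V^2 .
\]
Thus $\E(\zeta_1-\E\zeta_1)^4/(nV^2)\lesssim j^2/n\le(j\delta)^2\to0$. Lyapunov's theorem and \eqref{eq:linear} complete the proof. \qed

\end{document}
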